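\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hs}{\mathcal H}
\newcommand{\dom}{\mathcal D}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Spectral gaps under non-symmetric perturbations]{Spectral gaps under non-symmetric perturbations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
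\subjclass{47A10; 47A55}
\keywords{Relatively bounded perturbation, non-self-adjoint operator, spectral gap, essential spectrum, accumulation of eigenvalues.}

\begin{abstract}
We give a short and elementary proof of the theorem of Cuenin and Tretter on relatively bounded perturbations of self-adjoint operators. The hyperbolic enclosure, the stability of spectral gaps, and the stability of essential spectral gaps all follow from one Neumann series, applied after the spectrum in an interval has been shifted away. No Fredholm theory is needed. The argument also shows that eigenvalues in a perturbed essential gap can accumulate only at its two real endpoints.
\end{abstract}

\maketitle

\section{Introduction}

A non-symmetric perturbation $A$ of a self-adjoint operator $T$ may move spectrum both off the real axis and into the spectral gaps of $T$. For perturbations with $T$-bound $<1$, Cuenin and Tretter \cite[Theorem~2.1]{CT} quantified both effects. They confined $\sigma(T+A)$ between two hyperbolas, showed that a wide enough spectral gap of $T$ leaves a vertical strip free of spectrum, and showed that a wide enough essential spectral gap leaves a strip containing only discrete eigenvalues.

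In this note we prove their whole theorem from the spectral theorem, a Neumann series, and a finite determinant. The idea is to leave $A$ untouched and to add to $T$ a large multiple of one of its own spectral projections $E_T(J)$. This moves the spectrum in $J$ out of the way and preserves the estimate for $A$. The three parts of the theorem correspond to three choices of $J$: the empty set, the spectral gap, and a slightly shortened essential spectral gap. The proof is given in Section~\ref{sec:2}, followed by a comparison with the earlier proofs, a corollary on the essential spectrum, and an example showing sharpness.

The closest earlier work is as follows. Philipp \cite[Section~3]{Ph} obtained the hyperbolas and the spectral free strip from an enclosure of $\sigma(T+A)$ by discs. For these two claims our argument is essentially his; our simplifications concern the remaining claims. Moreno and Winklmeier \cite{MW} extended the results of \cite{CT} to normal $T$, treating the essential spectrum by the operator matrix method of \cite{CT}. Related bounds for form-bounded and for symmetric perturbations are due to Veseli\'c \cite{Ve} and Seelmann \cite{Se}. The devices we combine are classical. Displacing eigenvalues by a multiple of a projection is known as deflation in numerical linear algebra (see also \cite{St} for a use in spectral gaps), and our determinant is that of Weinstein and Aronszajn \cite[Section~IV.6]{Ka}.

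We write $\dom(S)$, $\sigma(S)$, $\rho(S)$ for the domain, spectrum, and resolvent set of an operator $S$, and $\sess(S)$ for the set of $z$ such that $S-z$ is not Fredholm. An isolated point of $\sigma(S)$ is an eigenvalue of finite algebraic multiplicity if its Riesz projection, the negative of the residue of $(S-z)^{-1}$, has finite rank \cite[Section~III.6.5]{Ka}. For self-adjoint $T$ with spectral measure $E_T$, the only property of $\sess(T)$ we need is that $E_T(J)$ has finite rank if $\overline J$ is a compact subset of $\R\setminus\sess(T)$. Finally, $K_\delta(\lambda)$ is the closed disc with centre $\lambda$ and radius $\delta$.

\section{Perturbation of spectra and essential spectra}
\label{sec:2}

Throughout, $T$ is a self-adjoint operator in a Hilbert space $\Hs$, and $A$ is a linear operator with $\dom(T)\subset\dom(A)$ such that
\begin{equation}\label{rel}
 \|Ax\|^2\le a^2\|x\|^2+b^2\|Tx\|^2,\quad x\in\dom(T),
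\end{equation}
with constants $a\ge0$ and $0\le b<1$. We set
\[
 r(t):=\sqrt{a^2+b^2t^2}=|a+\I bt|,\quad t\in\R.
\]
Then $|r(t)-r(t')|\le|t-t'|$, and by the spectral theorem \eqref{rel} reads $\|Ax\|\le\|r(T)x\|$. For real $\alpha_T<\beta_T$ satisfying the gap condition
\begin{equation}\label{gap}
 r(\alpha_T)+r(\beta_T)<\beta_T-\alpha_T,
\end{equation}
we put $\alpha_{T+A}:=\alpha_T+r(\alpha_T)$, $\beta_{T+A}:=\beta_T-r(\beta_T)$, and
\[
 \Sigma:=\{z\in\C:\alpha_{T+A}<\re z<\beta_{T+A}\}.
\]

The following is \cite[Theorem~2.1]{CT}, except that $\alpha_T$, $\beta_T$ are not required to belong to the spectrum or essential spectrum of $T$.

\begin{theorem}\label{main}
Under assumption \eqref{rel} the following hold.
\begin{enumerate}
\item[{\rm i)}] Every $z\in\C$ with $|\im z|^2>\dfrac{a^2+b^2|\re z|^2}{1-b^2}$ belongs to $\rho(T+A)$.
\smallskip
\item[{\rm ii)}] If $\sigma(T)\cap(\alpha_T,\beta_T)=\varnothing$ and \eqref{gap} holds, then $\Sigma\subset\rho(T+sA)$ for all $s\in[0,1]$. Moreover, for symmetric $A$,
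\begin{equation}\label{lower}
 \sigma(T+A)\cap K_{r(\lambda)}(\lambda)\ne\varnothing\quad\text{for every }\lambda\in\sigma(T),
\end{equation}
and so in particular for the endpoints of a spectral gap.
\smallskip
\item[{\rm iii)}] If $\sess(T)\cap(\alpha_T,\beta_T)=\varnothing$ and \eqref{gap} holds, then $\sigma(T+A)\cap\Sigma$ is at most countable, its points are isolated eigenvalues of finite algebraic multiplicity, and its only possible accumulation points are $\alpha_{T+A}$ and $\beta_{T+A}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J\subset\R$ be bounded and open, possibly empty, and let $P:=E_T(J)$. We first show that, for $z\in\C$,
\begin{equation}\label{key}
 |t-z|>r(t)\ \text{ for all } t\in\R\setminus J
 \quad\Longrightarrow\quad z\in\rho(T+A+cP),
\end{equation}
where $c\in\R$ is any constant so large that $t+c-\re z\ge r(t)+1$ on $J$.

Write $T+cP-z=f(T)$ with $f(t):=t+c\,\mathbf 1_J(t)-z$. On the bounded set $J$ we have $|f|\ge r+1$. The closed set $\R\setminus J$ does not contain $z$, and on it $r/|f|$ is continuous, is $<1$, and tends to $b<1$ at $\pm\infty$. Hence $\inf_\R|f|>0$ and $\sup_\R r/|f|<1$. So $f(T)$ is boundedly invertible and
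\[
 \|Af(T)^{-1}\|\le\|r(T)f(T)^{-1}\|<1.
\]
By the Neumann series, $T+A+cP-z=\big(I+Af(T)^{-1}\big)f(T)$ is boundedly invertible. This proves \eqref{key}.

\smallskip
i) For $z=\mu+\I\nu$ as in the claim and all $t\in\R$,
\[
 (1-b^2)\big(|t-z|^2-r(t)^2\big)=\big((1-b^2)t-\mu\big)^2+(1-b^2)(\nu^2-a^2)-b^2\mu^2>0.
\]
Thus \eqref{key} applies with $J=\varnothing$.

\smallskip
ii) Let $\Sigma':=\overline\Sigma\setminus\{\alpha_{T+A},\beta_{T+A}\}$. Condition \eqref{gap} alone gives
\begin{equation}\label{geom}
 |t-z|>r(t),\qquad z\in\Sigma',\ \ t\in\R\setminus(\alpha_T,\beta_T).
\end{equation}
Indeed, for $t\le\alpha_T$ we have $r(t)\le r(\alpha_T)+\alpha_T-t=\alpha_{T+A}-t<|z-t|$, and for $t\ge\beta_T$ we have $r(t)\le r(\beta_T)+t-\beta_T=t-\beta_{T+A}<|z-t|$. Now take $J=(\alpha_T,\beta_T)$, so that $P=0$. Since $sA$ also satisfies \eqref{rel}, we obtain $\Sigma\subset\rho(T+sA)$ from \eqref{key}.

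If $A$ is symmetric, then $T+A$ is symmetric and, by i), has resolvent points in both half-planes; hence it is self-adjoint. For $\lambda\in\sigma(T)$ and $\eps>0$ there is a unit vector $x\in\Ran E_T((\lambda-\eps,\lambda+\eps))$, and
\[
 \dist\big(\lambda,\sigma(T+A)\big)\le\|(T+A-\lambda)x\|\le\|(T-\lambda)x\|+\|r(T)x\|\le r(\lambda)+2\eps.
\]
Letting $\eps\to0$ gives \eqref{lower}.

\smallskip
iii) Fix $z_0\in\Sigma'$. By \eqref{geom}, the closed set $\{t\in\R:|t-z_0|\le r(t)\}$ lies in $(\alpha_T,\beta_T)$. It is therefore contained in an open interval $J$ with $\overline J\subset(\alpha_T,\beta_T)$, and $P=E_T(J)$ has finite rank. Let $L$ be a vertical half-line starting at $z_0$ and pointing away from $\R$. Along $L$ the distances $|t-z|$ increase and $\re z$ is constant, so \eqref{key} yields a single $c$ such that
\[
 L\subset\rho(S),\qquad S:=T+A+cP.
\]

For $z\in\rho(S)$ and $R(z):=(S-z)^{-1}$ we have
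\[
 (T+A-z)R(z)=I-cPR(z)=\begin{pmatrix}M(z)&*\\0&I\end{pmatrix}
 \quad\text{in }\Ran P\oplus\Ker P,
\]
where $M$ is a holomorphic function whose values are finite matrices. Hence $z\in\rho(T+A)$ if and only if $\det M(z)\ne0$, and in that case
\begin{equation}\label{res}
 (T+A-z)^{-1}=R(z)+c\,R(z)M(z)^{-1}PR(z).
\end{equation}
By i), $\det M\ne0$ far out on $L$, so $\det M$ does not vanish identically on the component of $\rho(S)$ containing $L$. Thus \eqref{res} holds in a punctured neighbourhood of $z_0$, and by Cramer's rule $M^{-1}$ has at most a pole at $z_0$. The residue of \eqref{res} at $z_0$ is then a finite sum of products containing the factor $P$, so it has finite rank.

Consequently, every $z_0\in\Sigma'$ lies in $\rho(T+A)$ or is an isolated eigenvalue of finite algebraic multiplicity. The set $\sigma(T+A)\cap\Sigma$ is therefore discrete, hence at most countable. It is bounded by i), and its accumulation points lie in $\overline\Sigma\setminus\Sigma'=\{\alpha_{T+A},\beta_{T+A}\}$.
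\end{proof}

\begin{remark}
The proof of iii) in \cite{CT} writes $T+A$ as a $2\times2$ matrix of unbounded operators and checks that the entries inherit \eqref{rel}. It then shows that three entries of $A$ form a relatively compact perturbation of a non-self-adjoint diagonal operator, invokes the stability of the essential spectrum, applies ii) to a compression, and passes to a limit. It concludes with the structure theorem for components of the Fredholm domain \cite[Theorem~XVII.2.1]{GGK}. The same reduction is used in \cite[Theorem~2.2]{MW}. Above, the reduction is replaced by the identity $T+A=S-cP$, and the structure theorem by the zeros of $\det M$.

For \eqref{lower}, one approximate eigenvector replaces the analysis in \cite{CT} of $|\nu|\,\|A(T-\lambda-\I\nu)^{-1}\|$ as $\nu\to0$.
\end{remark}

\begin{remark}
Applied to the open strip $\Sigma$, as in \cite{CT}, the structure theorem excludes accumulation inside $\Sigma$ but not at non-real points of $\partial\Sigma$. Part iii) as stated excludes these points too, which is why we worked with $\Sigma'$.
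\end{remark}

The same proof gives a counterpart, for the essential spectrum, of Philipp's enclosure $\sigma(T+A)\subset\bigcup_{t\in\sigma(T)}K_{r(t)}(t)$.

\begin{corollary}
Every $z_0\notin\bigcup_{t\in\sess(T)}K_{r(t)}(t)$ lies in $\rho(T+A)$ or is an isolated eigenvalue of $T+A$ of finite algebraic multiplicity.
\end{corollary}

\begin{proof}
The set $\{t\in\R:|t-z_0|\le r(t)\}$ is compact because $b<1$, and it does not meet the closed set $\sess(T)$. So it has a bounded open neighbourhood $J\subset\R$ with $\overline J\cap\sess(T)=\varnothing$. With this $J$, the proof of Theorem~\ref{main}~iii) applies unchanged.
\end{proof}

\begin{example}
Assume \eqref{gap}. In $\C^2$ let $T=\diag(\alpha_T,\beta_T)$ and $A=\diag(r(\alpha_T),-r(\beta_T))$. Then \eqref{rel} holds with equality and $\sigma(T+A)=\{\alpha_{T+A},\beta_{T+A}\}$. So the strip $\Sigma$ cannot be widened, and the discs in \eqref{lower} must be closed.

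In $\ell^2\oplus\ell^2$ let $T=\diag(\alpha_T+\frac1n)\oplus\diag(\beta_T-\frac1n)$ and $A=\big(I\oplus(-I)\big)r(T)$. Again \eqref{rel} holds with equality, and $\sess(T)=\{\alpha_T,\beta_T\}$. Since $t\mapsto t\pm r(t)$ are continuous and strictly increasing, the eigenvalues of $T+A$ in $\Sigma$ accumulate at both $\alpha_{T+A}$ and $\beta_{T+A}$.
\end{example}

\end{document}
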